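\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Dissipative Steady Planar Euler Flows\\ up to the Onsager Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
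\maketitle

\begin{abstract}
The Onsager exponent $\frac13$ is shown to be sharp, in the Besov scale $B^s_{3,\infty}$,
for the steady incompressible Euler equations in the plane, even under the local energy inequality.
Weak solutions are constructed that belong locally to $B^s_{r,\infty}$ for all $1\le r<\infty$ and $s<\frac1r$,
and that dissipate energy at prescribed rates on prescribed line segments.
The Rankine-Hugoniot conditions are used, with the density left free and
the Bernoulli function held constant along streamlines, to turn and to narrow stream tubes by finitely many
oblique fronts. Every relaxed state is thereby replaced by an exact shear flow outside a thin boundary layer,
and the solutions are obtained by iteration.
In Lagrangian coordinates it is proved that no dissipation is possible when the velocity
stays in a truncated convex cone, without any assumption of continuity or differentiability.

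\bigskip\noindent\emph{2020 Mathematics Subject Classification:} Primary: 35Q31, 35D30, 76B03; Secondary: 76F02, 35L67.

\noindent\emph{Keywords:} Steady Euler equations, Onsager conjecture, local energy inequality, Bernoulli law,
Lagrangian coordinates, Rankine-Hugoniot conditions, convex integration.
\end{abstract}

\section{Introduction}

This paper deals with the energy balance for weak solutions of the steady incompressible Euler equations
in two dimensions. In a smooth steady flow the Bernoulli function $B=p+\frac12|\uu|^2$ is constant along
each streamline, so that the energy flux $B\uu$ is divergence-free.
In a gas, mechanical energy can be lost across a shock.
An incompressible fluid has no shocks: its only jump discontinuities are vortex sheets, which dissipate nothing.
It is therefore natural to ask whether a steady planar ideal flow can lose energy at all,
and how rough it has to be in order to do so.

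The question goes back to Onsager \cite{Onsager}, who predicted in 1949 that the threshold is one third of a derivative.
Energy is conserved when $\uu\in B^s_{3,\infty}$ with $s>\frac13$;
see Constantin-E-Titi \cite{CET} and Duchon-Robert \cite{DR}.
For time-dependent flows, the program of convex integration begun by De Lellis-Sz\'ekelyhidi \cite{DLS}
led to non-conservative solutions of every H\"older exponent below $\frac13$,
in Isett \cite{Isett} for three dimensions and in Giri-Radu \cite{GR} for two.
Novack-Vicol \cite{NV} obtained three-dimensional solutions whose regularity approaches $H^{1/2}\cap L^\infty$,
and Giri-Kwon-Novack \cite{GKN} obtained solutions in $B^s_{3,\infty}$, $s<\frac13$, that satisfy the local energy inequality.

For steady flows much less is known.
Choffrut-Sz\'ekelyhidi \cite{CS} proved an $h$-principle for bounded measurable solutions.
They pointed to the stationary analogue of Onsager's problem and explained that the schemes for
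H\"older continuous flows do not apply to it, since these schemes absorb the main error in the transport operator.
In three dimensions, Enciso, Pe\~nafiel-Tom\'as, and Peralta-Salas \cite{EPP}
constructed steady flows with a small H\"older exponent.

The planar case is the most constrained one.
Its relaxation is strictly smaller than the convex hull \cite{CS}, and it obeys strong rigidity theorems;
see Hamel-Nadirashvili \cite{HN} and, more recently, \cite{GLXX,Tione}.
The construction of a stationary planar solution of Onsager-critical smoothness that violates the energy balance
was proposed by Shvydkoy \cite{ShvTalk} in 2009.
The natural candidates have been excluded: vortex sheets in \cite{Shv},
homogeneous point singularities in Luo-Shvydkoy \cite{LS},
bounded solutions of bounded variation in De Rosa-Inversi \cite{DI},
and rectifiable sets on which a bounded solution has traces in De Rosa-Inversi-Nesi \cite{DIN}.

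Our aim is to show that the threshold in the Besov scale is nevertheless exactly $\frac13$
for steady planar flows, and that it stays so under the local energy inequality.
We construct solutions that lie locally in $B^s_{r,\infty}$ for all $r<\infty$ and all $s<\frac1r$ at once,
and whose dissipation is a prescribed measure on finitely many segments or lines.
We also prove that such flows cannot be unidirectional.

For unidirectional flows we adopt the formulation used by Chen-Chen-Feldman \cite{CCF} for transonic shocks past wedges
(see also S.~Chen \cite{SChen}).
There the stream function is taken as a coordinate, the Bernoulli law becomes an algebraic equation on each streamline,
and what remains is a problem for the flow direction and the pressure, which are linked across a front by the shock polar.
Our construction has a similar splitting, with no equation of state.
Each stream tube carries a fixed Bernoulli value, while its direction and pressure can be changed by oblique fronts.
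With finitely many fronts we can bend a tube, close it into an eddy, or narrow it into an exact jet.
Since no step alters the Bernoulli value on a streamline, the divergence of the energy flux never changes,
and it can be prescribed at the outset.

The reason why the exponent $\frac13$ is reached deserves emphasis.
Every relaxed state that we use is the average of a single exact shear flow,
and the transition to this shear flow is made through states of the same kind.
Hence one step of the iteration leaves an error only in a layer along the boundary of a cell,
whose thickness is comparable to the period of the shear flow.
The set on which the equations still fail is thus essentially one-dimensional at every scale,
and the solution has nearly the regularity of a shock.

Several tools are borrowed. Piecewise affine convex integration under a nonlinear constraint
is due to M\"uller-\v Sver\'ak \cite{MS}; see also Conti-Theil \cite{CT}.
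Fractional regularity of such constructions, by interpolation between $L^1$ and $BV$,
was obtained in elasticity by R\"uland-Zillinger-Zwicknagl \cite{RZZ}.
Our stress fields are suggested by the struts and ties of structural mechanics,
and they are completed with the finite element of Powell-Sabin \cite{PS}.
The proof for unidirectional flows is a relative energy argument, in the spirit of Dafermos \cite{Daf},
between a solution and its own shift along the streamlines.

The plan is as follows.
In \S\ref{sec-setup}, the problem and the theorems are stated.
In \S\ref{sec-lag}, the equations and the jump conditions are written in Lagrangian coordinates.
In \S\ref{sec-relax}, the relaxed states are introduced.
In \S\ref{sec-tubes}, stream tubes are turned and narrowed.
In \S\ref{sec-key}, the key replacement lemma is proved, and in \S\ref{sec-iter} it is iterated.
In \S\ref{sec-proof}, the main theorem is deduced.
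In \S\ref{sec-uni}, unidirectional flows are treated.

\section{Formulation of the Problem and the Main Theorem}\label{sec-setup}

The steady Euler equations for an incompressible fluid in an open set $\Omega\subset\R^2$ are
\begin{equation}\label{euler}
\Div\uu=0,\qquad \Div(\uu\otimes\uu)+\nabla p=0 .
\end{equation}
A \emph{weak solution} is a pair $(\uu,p)\in L^3_{\rm loc}\times L^{3/2}_{\rm loc}$ that satisfies \eqref{euler}
in the sense of distributions. Its \emph{dissipation} is the distribution
\[
D:=-\Div(B\uu),\qquad B:=p+\tfrac12|\uu|^2,
\]
and the \emph{local energy inequality} is the condition $D\ge0$.

For $0<s<1$, a function $f\in L^r_{\rm loc}$ belongs locally to $B^s_{r,\infty}$ if
$\|f(\cdot+\hh)-f\|_{L^r(K)}=O(|\hh|^s)$ for each compact set $K$.
By \cite{CET,DR}, $D=0$ whenever $\uu$ belongs locally to $B^s_{3,\infty}$ for some $s>\frac13$.

\begin{problem}[Stationary Onsager Problem in the Plane]
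For each $s<\frac13$, find a weak solution of \eqref{euler} with $\uu$ locally in $B^s_{3,\infty}$ and $D\ne0$.
Decide whether it can satisfy the local energy inequality.
\end{problem}

Let $\CX$ be the class of functions $f$ on $\R^2$ such that, for each $r\in[1,\infty)$ and each compact set $K$,
we have $f\in L^r(K)$ and
\begin{equation}\label{classX}
\int_K|f(\xx+\hh)-f(\xx)|^r\,d\xx\le|\hh|\exp\big(C\,\big|\log|\hh|\big|^{2/3}\big)
\qquad\text{for }0<|\hh|\le\tfrac12,
\end{equation}
with $C=C(f,r,K)$. Such a function belongs locally to $B^s_{r,\infty}$ for all $s<\frac1r$.
In particular, it belongs locally to $B^s_{3,\infty}$ for all $s<\frac13$ and to $H^s$ for all $s<\frac12$.
We write $\CH^1|_\Sigma$ for the length measure on $\Sigma$.

\begin{theorem}[Main Theorem]\label{thm-main}
Equations \eqref{euler} have weak solutions in $\R^2$ with $\uu,p\in\CX$ of each of the following kinds.
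\begin{enumerate}
\item[\rm(i)] Given segments or lines $\Sigma_1,\dots,\Sigma_k$ and real numbers $c_1,\dots,c_k$, there is a solution with
\[
D=\sum_{j=1}^kc_j\,\CH^1|_{\Sigma_j}.
\]
\item[\rm(ii)] Given $\ve>0$, there is a solution with $D=\ve\,\CH^1|_{\{x_1=0\}}$ that is $1$-periodic in $x_2$,
equals the uniform stream $\uu=(1,0)$, $p=0$ for $x_1<-1$, and equals a shear flow $\uu=(u_1(x_2),0)$ with constant pressure
for all large $x_1$.
\item[\rm(iii)] There is a compactly supported solution with $D\neq0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-uni}
Let $(\uu,p)\in L^4_{\rm loc}\times L^2_{\rm loc}$ be a weak solution in $\Omega$ with $D\ge0$.
Suppose that, for some unit vector $\ee$ and some $c>0$,
\begin{equation}\label{cone}
\uu\cdot\ee\ge c\,(1+|\uu|)\qquad\text{a.e. in }\Omega.
\end{equation}
Then $D=0$.
\end{theorem}

\begin{remark}
Part (ii), or part (i) with $c_j>0$, answers both questions in the Problem.
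In part (iii), $D$ must change sign, because its total mass is zero.
Theorem \ref{thm-uni} applies to solutions in $\CX$.
Thus, when $D\ge0$, condition \eqref{cone} fails near every point of the support of $D$.
\end{remark}

\begin{remark}
The endpoint $s=\frac13$ is missed by the exponential factor in \eqref{classX}, and we do not settle it.
Our solutions are discontinuous and we do not claim that they are bounded.
As in \cite{GKN,NV}, the sharpness is in the Besov scale and not in the H\"older scale.
\end{remark}

\section{The Euler System in Lagrangian Coordinates}\label{sec-lag}

Let $\psi$ be a stream function, $\psi_{x_1}=-u_2$ and $\psi_{x_2}=u_1$.
Where $u_1>0$ we use the coordinates $\yy=\Psi(\xx):=(x_1,\psi(\xx))$, and we set
\[
\tau=\frac1{u_1},\qquad w=\frac{u_2}{u_1},\qquad m=u_1+p\tau .
\]
The next lemma justifies the transformation for unbounded weak solutions ({\it cf.} Wagner \cite{Wagner}).
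It is needed only in \S\ref{sec-uni}.

\begin{lemma}\label{lem-lag}
Under the assumptions of Theorem {\rm\ref{thm-uni}} with $\ee=\ee_1$, each point of $\Omega$ has a neighborhood
that $\Psi$ maps homeomorphically onto a rectangle $Q$.
The inverse is $\yy\mapsto(y_1,Y(\yy))$, where $Y$ is Lipschitz and $\nabla Y=(w,\tau)$.
The functions $|\uu|^3$ and $p$ are integrable on $Q$, and
\begin{equation}\label{lag-mom}
\int_Q(m\,\zeta_{y_1}-pw\,\zeta_{y_2})\,d\yy=0,\qquad
\int_Q(u_2\,\zeta_{y_1}+p\,\zeta_{y_2})\,d\yy=0
\end{equation}
for every Lipschitz function $\zeta$ with compact support in $Q$.
Moreover, $B_{y_1}\le0$ in $Q$, and $B_{y_1}=0$ implies that $D=0$ in $\Psi^{-1}(Q)$.
\end{lemma}

\begin{proof}
In a small disc, $\psi\in W^{1,4}$ is continuous.
By \eqref{cone}, its derivative along $(k,1)$ is at least $c$ whenever $|k|\le c$.
Hence any two points of the disc satisfy $c|x_2-x_2'|\le|x_1-x_1'|+|\psi(\xx)-\psi(\xx')|$.
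Thus $\Psi$ is a homeomorphism onto an open set, with a Lipschitz inverse.
A planar $W^{1,4}$ map is differentiable a.e. and maps null sets to null sets.
Therefore $\nabla Y=(w,\tau)$ and $d\yy=u_1\,d\xx$, which gives the integrability.

For $\zeta\in C_c^\infty(Q)$ we have $\zeta\circ\Psi\in W^{1,4}$, and every vector field $\mathbf G\in L^{4/3}$ satisfies
\[
\int\mathbf G\cdot\nabla(\zeta\circ\Psi)\,d\xx=\int_Q\big(\tau G_1\,\zeta_{y_1}+(G_2-wG_1)\,\zeta_{y_2}\big)\,d\yy .
\]
The two rows of $\uu\otimes\uu+pI$ give \eqref{lag-mom}, which extends to Lipschitz $\zeta$ by mollification.
The choice $\mathbf G=B\uu$ gives $\int\zeta\circ\Psi\,dD=\int_QB\,\zeta_{y_1}\,d\yy$, and the last assertions follow.
\end{proof}

We now turn to fronts. Consider a fluid with density $\rho$, velocity $\vv$, and pressure $p$.
Write $\uu=\rho\vv$ for its mass flux, and define $\tau$ and $w$ as above.
Along a front $y_1=\sigma(y_2)$, conservation of mass and momentum reads \cite[\S3]{CCF}
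\[
[\tau]=-[w]\sigma',\qquad[v_1+p\tau]=-[pw]\sigma',\qquad[v_2]=[p]\sigma'.
\]
These conditions say that $\NN:=(\tau+w\sigma',-\sigma')$ and $\vv+p\NN$ do not jump.
We put this in a form that does not depend on the axes and that uses no equation of state.

A \emph{state} is a triple $W=(\uu,S,\FF)$, where $\uu,\FF\in\R^2$ and $S$ is a symmetric $2\times2$ matrix.
Its entries stand for the fluxes of mass, momentum, and energy.
We write $\Div W=0$ when $\Div\uu=0$, $\Div S=0$, and $\Div\FF=0$.
Given a unit vector $\ee$ and numbers $d,U>0$ and $p,B\in\R$, the \emph{tube state} $\langle\ee,d,U,p,B\rangle$ is
\begin{equation}\label{tube}
\uu=\frac{\ee}{d},\qquad S=pI+\frac Ud\,\ee\otimes\ee,\qquad\FF=B\uu .
\end{equation}
It corresponds to $\vv=U\ee$ and $\rho=\frac1{Ud}$. The \emph{width} $d$ is that of a stream tube with unit mass flux.
For any vector $\NN$ with $\ee\cdot\NN=d$,
\begin{equation}\label{RH}
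\uu\cdot\NN=1,\qquad S\NN=U\ee+p\NN,\qquad\FF\cdot\NN=B.
\end{equation}
On a wall parallel to $\ee$ with unit normal $\nn$, the three fluxes are $0$, $p\nn$, and $0$.

\begin{lemma}\label{lem-front}
Let $\ee\cdot\NN=d$ and $P>0$, and set $\VV=U\ee+P\NN$. Then the states
\[
\langle\ee,d,U,p,B\rangle\qquad\text{and}\qquad
\Big\langle\frac{\VV}{|\VV|},\frac{\VV\cdot\NN}{|\VV|},|\VV|,p-P,B\Big\rangle,
\]
placed on the two sides of a line normal to $\NN$, satisfy $\Div W=0$.
The width of the second state lies in $[d,|\NN|]$.
\end{lemma}

\begin{proof}
The fluxes \eqref{RH} agree. Since $|\NN|\ge d$, we have
$\VV\cdot\NN=Ud+P|\NN|^2\ge d(U+P|\NN|)\ge d|\VV|$.
\end{proof}

\section{Relaxation of the Euler System}\label{sec-relax}

We use three classes of states.
\begin{enumerate}
\item[(i)] $W$ is \emph{exact} if $S=\uu\otimes\uu+pI$ and $\FF=(p+\frac12|\uu|^2)\uu$ for some $p$.
\item[(ii)] $W$ is \emph{static} if $\uu=\FF=0$. Then $S=pI+\sigma\,\ee\otimes\ee$ with $\sigma\ge0$ and $|\ee|=1$,
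and $W$ is exact when $\sigma=0$. The \emph{size} of a static state is defined to be $1$.
\item[(iii)] A tube state with $B>p$ is \emph{slack} if
\begin{equation}\label{slack}
dq\ge4,\qquad \frac Uq\ge4,\qquad\text{where }q:=\sqrt{2(B-p)}.
\end{equation}
Its \emph{size} is $\max\{dq,U/q\}$.
\end{enumerate}
Static and slack states are called \emph{relaxed}, and $\ee$ is their \emph{axis}.

In \eqref{slack}, $q$ is the speed given by the Bernoulli law.
A tube state with $dq=U/q=1$ is exact.
A slack tube is wider than the true jet with the same mass flux, and it carries more momentum.

The three classes, the size, and the equation $\Div W=0$ are invariant under isometries and dilations of the plane, and under
\begin{equation}\label{scaling}
(\uu,S,\FF)\mapsto(\kappa\uu,\ \kappa^2S+cI,\ \kappa^3\FF+c\kappa\uu),\qquad\kappa\ne0,\ c\in\R .
\end{equation}
By the \emph{reversal} of a field we mean its reflection in a vertical line followed by \eqref{scaling} with $\kappa=-1$ and $c=0$.
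It fixes every state with $u_2=S_{12}=F_2=0$.
We measure amplitudes by
\[
A(W):=|\uu|+|S|^{1/2}+|\FF|^{1/3}.
\]

The construction has three steps:

\smallskip
1. In a half-strip parallel to its axis, replace a relaxed state by an exact shear flow,
except in a bounded cap that contains finitely many relaxed states;

\smallskip
2. Fill a polygon with thin strips, apply Step 1 at both ends of each, and repeat this in what is left;

\smallskip
3. Start from a piecewise constant field of slack states whose Bernoulli value jumps on the prescribed segments.

\smallskip
Static states are produced from Airy functions.
If $\varphi$ is $C^1$ and piecewise quadratic, then
\begin{equation}\label{airy}
S_{11}=\varphi_{x_2x_2},\qquad S_{12}=-\varphi_{x_1x_2},\qquad S_{22}=\varphi_{x_1x_1}
\end{equation}
is piecewise constant and $\Div S=0$.
Conversely, in a simply connected domain every such $S$ has an Airy function, which is unique up to an affine function.
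Here and below, the pieces are polygonal.

\begin{lemma}\label{lem-ext}
Let $G$ be a triangulated bounded open polygon, and let $\varphi$ be $C^1$ and piecewise quadratic on $\R^2\setminus G$.
Assume that, on each boundary edge of the triangulation, $\varphi$ and $\nabla\varphi$ are those of one quadratic polynomial.
Then $\varphi$ has a $C^1$ extension to $\R^2$ that is quadratic on each of twelve subtriangles of every triangle.
If the triangles have area at least $\frac12$ and diameter at most $M$, and $|\varphi|+|\nabla\varphi|\le M$ on $\partial G$,
then $|D^2\varphi|\le CM^5$ in $G$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Split a triangle into twelve by its medians and by the segments that join the midpoints of its sides.
By Powell-Sabin \cite{PS}, there is a unique $C^1$ function, quadratic on each piece,
with prescribed values and gradients at the three vertices and prescribed normal derivatives at the three midpoints.
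On a side, this function is a $C^1$ quadratic spline and its normal derivative is a continuous linear spline,
both with one knot at the midpoint. They are therefore determined by the data on that side.
Take the data of $\varphi$ at the nodes on $\partial G$, and zero data at the other nodes.
The resulting functions join each other and $\varphi$ in a $C^1$ way.

For the estimate, the sides have length at least $1/M$, so that the values and gradients at all six nodes are at most $CM^2$.
Map the triangle affinely onto a fixed one. The map and its inverse have derivatives at most $CM$,
and the splitting is preserved. The equivalence of norms on a fixed finite-dimensional space gives the bound.
\end{proof}

\section{Bends and Ramps of a Stream Tube}\label{sec-tubes}

In this section all tubes have unit mass flux and $B=\frac12$, so that $q=\sqrt{1-2p}$.
The \emph{unit jet} in the direction $\ee$ is the exact state $\langle\ee,1,1,0,\frac12\rangle$.
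It exerts no force on its walls.

\subsection{Bends}\label{sec-bend}
Let $t=\frac{101}{100}$, and let $T_{\rm b}$ be the triangle with vertices $(0,0)$, $(-t,1)$, and $(-1,t)$.
Its two sides through the origin are normal to $\NN=(1,t)$ and $\NN'=(t,1)$.
Put the unit jet with direction $\ee_1$ in the part of $\{0<x_2<1\}$ to the left of the first side.
Put the unit jet with direction $\ee_2$ in the part of $\{-1<x_1<0\}$ above the second side.
Since
\[
\ee_1+100\,\NN=\ee_2+100\,\NN'=(101,101),
\]
Lemma \ref{lem-front} connects both jets to the same state in $T_{\rm b}$, namely
\[
\Big\langle\frac{(1,1)}{\sqrt2},\ \frac{1+t}{\sqrt2},\ 101\sqrt2,\ -100,\ \frac12\Big\rangle .
\]
Here $q=\sqrt{201}$, $20<dq<21$, and $10<U/q<11$. Thus the state is slack and has size at most $21$.

The third side of $T_{\rm b}$ is parallel to the flow.
We call it the \emph{chamfer}, since it cuts off the inner corner of the L-shaped tube.
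The pressure is $-100$ on the chamfer and $0$ on all other walls.
Isometric copies of this \emph{bend} turn a unit jet by a right angle to either side.

\subsection{Ramps}
A \emph{section} is a pair $(d,H)$ with $d>0$ and $H\in\R$.
For $p<H/d$, the \emph{horizontal state} with section $(d,H)$ and pressure $p$ is
$\langle\ee_1,d,H-pd,p,\frac12\rangle$. Its stress is $S=\operatorname{diag}(H/d,p)$.
Hence two horizontal states with the same section can be joined along a vertical front, whatever their pressures.
The next lemma changes the section.

\begin{lemma}\label{lem-ramp}
Let $(d,H)$ and $(d',H')$ be sections with $d>d'$. Set
\[
\bar p=\frac{H-H'}{d-d'},\qquad V_1=H-\bar pd=H'-\bar pd'.
\]
Let $P>0$ satisfy $Pd<V_1$, and set $a=\sqrt{V_1(d-d')/P}$, $X=(a,d)$, and $X'=(2a,d')$.
Let $O$ be the origin, and define $W$ on three triangles as follows:
\begin{enumerate}
\item[\rm(i)] on $O,(0,d),X$, it is the horizontal state with section $(d,H)$ and pressure $\bar p+P$;
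\item[\rm(ii)] on $O,X',(2a,0)$, it is the horizontal state with section $(d',H')$ and pressure $\bar p+\frac P2$;
\item[\rm(iii)] on $O,X,X'$, it is a tube state with pressure $\bar p$ and $U\ee=(V_1,-Pa)$.
\end{enumerate}
The width in {\rm(iii)} can be chosen in $[d,d+a]$ so that $\Div W=0$ across $OX$ and $OX'$.
The flow in {\rm(iii)} is parallel to the wall $XX'$.
\end{lemma}

\begin{proof}
The segments $OX$ and $OX'$ are normal to $\NN=(d,-a)$ and $\NN'=(d',-2a)$. We have
\[
\VV:=(V_1,-Pa)=(V_1-Pd)\,\ee_1+P\,\NN=\big(V_1-\tfrac P2d'\big)\,\ee_1+\tfrac P2\,\NN',
\]
and $\VV\cdot(\NN-\NN')=V_1(d-d')-Pa^2=0$.
Thus Lemma \ref{lem-front} leads from the states (i) and (ii) to the same state (iii).
Finally, $X'-X=\frac a{V_1}\VV$.
\end{proof}

This \emph{ramp} occupies a vertical slab of length $2a$, and its lower wall lies on the axis $x_2=0$.
It narrows the tube, and its reversal widens the tube.

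\section{Key Replacement Lemma}\label{sec-key}

\begin{lemma}\label{lem-key}
There is an absolute constant $C_0\ge1$ with the following property.
Let $R\ge21$, $\Gamma=R^{C_0}$, and $\Pi=(0,\infty)\times(0,1)$.
Let $W^0$ be a relaxed state that is not exact, with axis $\ee_1$ and size at most $R$.
Then there is a piecewise constant field $W$ with $\Div W=0$ in $\R^2$ such that
\begin{enumerate}
\item[\rm(i)] $W=W^0$ outside $\Pi$;
\item[\rm(ii)] $\Pi\cap\{x_1>\Gamma\}$ consists of at most $C_0$ horizontal layers, each of which carries an exact state with $u_2=0$;
\item[\rm(iii)] the cap $\Pi\cap\{x_1<\Gamma\}$ consists of at most $C_0$ convex polygons,
each of which carries an exact state or a relaxed state of size at most $C_0R$;
\item[\rm(iv)] $A(W)\le\Gamma A(W^0)$.
\end{enumerate}
\end{lemma}

In the proof, $C$ denotes absolute constants.
We normalize $W^0$ by \eqref{scaling}, work in a half-strip of a convenient width, and undo the normalization at the end.

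\subsection{Static states}\label{sec-static}
We may assume that $S^0=\frac14\ee_1\otimes\ee_1$, and we use the half-strip $(-4,\infty)\times(-4,4)$.

\medskip
\textbf{The eddy.}
Consider the tube of width $1$ whose center line comes from $x_1=+\infty$ along $x_2=\frac12$, has the successive corners
\[
(\tfrac52,\tfrac12),\quad(\tfrac52,\tfrac52),\quad(-\tfrac52,\tfrac52),\quad(-\tfrac52,-\tfrac52),\quad
(\tfrac52,-\tfrac52),\quad(\tfrac52,-\tfrac12),
\]
and returns to $x_1=+\infty$ along $x_2=-\frac12$.
Fill it with unit jets, and put a bend at each corner.
The incoming and outgoing jets touch along $\{x_2=0,\,x_1>2\}$, where both have pressure $0$.

The tube surrounds an octagon, which is the square $(-2,2)^2$ with its corners cut off by four chamfers.
Each pair of opposite chamfers spans a thin rectangle along a diagonal of the square, with unit direction $\nn$.
In the octagon we take the static field whose stress is $-100\,\nn\otimes\nn$ on each of these two rectangles,
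the sum of the two stresses on their intersection, and zero elsewhere.
This stress is divergence-free in the octagon.
It matches the pressure $-100$ on the chamfers and the pressure $0$ on the other four sides.

Let $K$ be the closed union of the tube and the octagon.
It consists of $[-3,3]^2$, the half-strip $\{x_1\ge3,\,|x_2|\le1\}$, and two small triangles at $(3,\pm1)$.
Its interior is simply connected, and $\Div W=0$ there. Let $\varphi_K$ be an Airy function on $K$.

\medskip
\textbf{The surrounding stress.}
The function $\varphi_0=x_2^2/8$ is an Airy function of $S^0$.
Since $\varphi_0'(4)=1$, there is an even $C^1$ function $\varphi_1(x_2)$ with
\[
\varphi_1''=1\ \ \text{for }|x_2|<1,\qquad\varphi_1''=0\ \ \text{for }1<|x_2|<4,\qquad\varphi_1=\varphi_0\ \ \text{for }|x_2|\ge4 .
\]
After adding an affine function to $\varphi_K$, we have $\varphi_K=\varphi_1$ on $K\cap\{x_1\ge4\}$.
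Define $\varphi=\varphi_0$ outside the half-strip $(-4,\infty)\times(-4,4)$, $\varphi=\varphi_1$ for $x_1\ge4$, and $\varphi=\varphi_K$ on $K$.
This is a $C^1$ piecewise quadratic function outside the polygon $G=(-4,4)^2\setminus K$.
Extend it by Lemma \ref{lem-ext}, with all its break points on $\partial G$ among the vertices.

Define $S$ by \eqref{airy}, and set $\uu=\FF=0$ outside the tube.
Since $\uu$ and $\FF=\frac12\uu$ are tangent to the walls of the tube, $\Div W=0$ in $\R^2$.
For $x_1>4$, the half-strip contains two unit jets and fluid at rest.
The square $(-4,4)^2$ contains a fixed finite configuration of exact states, static states, and six bends.
This gives (i)--(iii) for static states.

\subsection{Slack states}
We may assume that $W^0=\langle\ee_1,d_0,U_0,0,\frac12\rangle$, where $4\le d_0,U_0\le R$.
We use the half-strip $(0,\infty)\times(-d_0,d_0)$.
Its upper half carries unit mass flux. We construct a tube there and reflect it in the axis $x_2=0$.

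\medskip
\textbf{The nozzle.}
Set $H_1=U_0+100(d_0-1)$, so that $304\le H_1\le101R$. We pass through the sections
\[
(d_0,U_0)\to(1,H_1)\to(2,\tfrac54)\to(3,-199)\to(1,1)
\]
by four ramps, of which the second and third are reversed. Their parameters in Lemma \ref{lem-ramp} are
\[
\begin{array}{c|cccc}
\text{ramp}&1&2&3&4\\ \hline
\bar p&-100&\frac54-H_1&-\frac{801}4&-100\\[1mm]
V_1&U_0+100d_0&2H_1-\frac54&\frac{1607}4&101\\[1mm]
P&100&2&2&2
\end{array}
\]
In each case $Pd<V_1$ and $1\le a\le CR$.
We check that all their states are slack and have size at most $CR$.

In the first ramp, the wide horizontal state is $W^0$ itself.
The other two states have $q\in\{\sqrt{101},\sqrt{201}\}$, width in $[1,CR]$, and $354\le U\le CR$.
In the other ramps, $100\le|\bar p|\le CR$, $|\bar p|\le V_1\le CR$, $d\le3$, and $a\le C\sqrt R$.
Their states therefore have width in $[1,C\sqrt R]$, and
\[
14\le q\le\sqrt{1+2|\bar p|},\qquad|\bar p|-6\le U\le CR.
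\]
Since $|\bar p|-6\ge4\sqrt{1+2|\bar p|}$ for $|\bar p|\ge100$, the claim follows.

Between the second and third ramps we insert a straight piece of length $\Lambda$ with section $(2,\frac54)$.
Its pressure is $\frac38$ on a subinterval $J$, and $-100$ on both sides of $J$.
The state with pressure $\frac38$ has $q=U=\frac12$ and $d=2$, so it is exact.
The state with pressure $-100$ has $q=\sqrt{201}$ and $U=\frac{805}4$, so it is slack.

Place the five pieces one after another on an interval $[0,L]$.
Continue the tube by $W^0$ for $x_1<0$, and by the unit jet, which has section $(1,1)$, for $x_1>L$.
At each junction the sections agree.
After reflection we obtain a field with $\Div W=0$ in a simply connected region $\{|x_2|<b(x_1)\}$,
and the flow is tangent to its walls.

\medskip
\textbf{Balance of force and moment.}
Let $\varphi_0=U_0x_2^2/(2d_0)$, which is an Airy function of $S^0$. Set $\sigma_1=\frac{U_0-1}{d_0-1}$.
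Since $\varphi_0'(d_0)=U_0=1+\sigma_1(d_0-1)$, there is an even $C^1$ function $\varphi_1(x_2)$ with
\[
\varphi_1''=1\ \ \text{for }|x_2|<1,\qquad\varphi_1''=\sigma_1\ \ \text{for }1<|x_2|<d_0,\qquad\varphi_1=\varphi_0\ \ \text{for }|x_2|\ge d_0,
\]
and $|\varphi_1(0)|\le R^2$.
Let $\varphi$ be the Airy function in the nozzle that equals $\varphi_0$ for $x_1\le0$. It is even in $x_2$.
Let $g(x_1)=S_{22}(x_1,0)$ be the pressure on the axis. Then
\[
\varphi(\xx)=\frac{x_2^2}2+\int_0^L(x_1-s)\,g(s)\,ds\qquad\text{for }x_1\ge L,\ |x_2|\le1 .
\]
This coincides with $\varphi_1$ if and only if
\begin{equation}\label{balance}
\int_0^Lg\,ds=0,\qquad\int_0^L(s-s_0)\,g\,ds=-\varphi_1(0),
\end{equation}
where we take $s_0$ to be the center of the straight piece.

Let $E\subset[0,L]$ be the set occupied by the ramps. Then $|E|\le CR$ and $|g|\le CR$.
The number $g_E=\int_Eg\,ds$ does not depend on $\Lambda$ or $J$, and $|g_E|\le CR^2$.
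If $J$ has center $s_0+z$, conditions \eqref{balance} become
\[
\frac{803}8|J|=100\Lambda-g_E,\qquad\frac{803}8|J|\,z=-\varphi_1(0)-\int_E(s-s_0)\,g\,ds .
\]
Take $\Lambda=C_1R^2$ with $C_1$ large.
The first equation gives $\frac12\Lambda\le|J|\le\frac{801}{803}\Lambda$.
The right-hand side of the second is at most $CR^2\Lambda$ in absolute value.
Hence $|z|\le CR^2$, with $C$ independent of $C_1$.
The distance from $J$ to either end of the straight piece is at least $\frac{\Lambda}{803}-CR^2$.
We fix the absolute constant $C_1$ so that this distance is at least $1$.
Then \eqref{balance} holds and $L\le CR^2$.

\medskip
\textbf{The surrounding stress.}
Set $\varphi=\varphi_0$ outside the half-strip and $\varphi=\varphi_1$ for $x_1\ge L$.
Now $\varphi$ is $C^1$ and piecewise quadratic outside the two polygons
\[
G_\pm=\{0<x_1<L,\ b(x_1)<\pm x_2<d_0\}.
\]
At the tip of $G_+$, which is the point $X$ of the first ramp, the definitions agree because the nozzle carries $W^0$ up to $OX$.
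The same holds for $G_-$.

Cut $G_\pm$ by vertical lines through the points where the fronts and junctions meet the wall.
There are at most $C$ such lines, and consecutive ones are at least $1$ apart.
Except at the tip, $d_0-b\ge1$ on these lines, since $b\le3$ there.
Halving each trapezoid by a diagonal, we obtain at most $C$ triangles with area at least $\frac12$ and diameter at most $CR^2$.
Also, $|\varphi|+|\nabla\varphi|\le R^C$ on $\partial G_\pm$.
Lemma \ref{lem-ext} extends $\varphi$ to $\R^2$ with $|D^2\varphi|\le R^C$.
Define $S$ by \eqref{airy}, and set $\uu=\FF=0$ in the part of the half-strip outside the nozzle.
Then $\Div W=0$ in $\R^2$.

\medskip
\textbf{The side lanes.}
For $x_1>L$, the half-strip contains the unit jet in $|x_2|<1$,
and the static state with stress $\sigma_1\ee_1\otimes\ee_1$ in the two lanes $1<|x_2|<d_0$.
Here $0<\sigma_1\le R$.
Apply \S\ref{sec-static} in each lane.
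This adds a divergence-free field supported in that lane, and makes the lane an exact shear flow for $x_1>L+d_0$.
This gives (i)--(iii) for slack states.

\subsection{Amplitudes}
In both cases the normalized field satisfies $A(W)\le R^C$.
We return to $W^0$ by \eqref{scaling}, where $c=p$ satisfies $|c|\le A(W^0)^2$.
For a static state, $\kappa=2\sqrt\sigma\le CA(W^0)$.
For a slack state, $\kappa=q\le R/d\le RA(W^0)$.
Thus (iv) holds when $C_0$ is large, and Lemma \ref{lem-key} is proved. \qed

\section{Construction of the Iteration}\label{sec-iter}

\begin{lemma}\label{lem-iter}
Let $T$ be a bounded convex polygon and $W^0$ a relaxed state.
There is a field $W\in\CX$ such that $\Div W=0$ in $\R^2$, $W=W^0$ outside $T$, and $W$ is exact a.e. in $T$.
\end{lemma}

In the proof, $C$ may depend on $T$ and $W^0$. Let $R_0\ge21$ bound the size of $W^0$, and set
\[
R_n=C_0^nR_0,\qquad\Gamma_n=R_n^{C_0},\qquad\lambda_n=e^{-n^3}\operatorname{diam}T,\qquad\eta_n=\frac{\lambda_{n+1}}{3\Gamma_n}.
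\]
We construct piecewise constant fields $W_n$, and finite families $\CC_n$ of disjoint open convex polygons in $T$,
called \emph{cells}, with the following properties:
\begin{enumerate}
\item[(a)] $\Div W_n=0$, $W_n=W^0$ outside $T$, and $W_n$ is exact a.e. in $T\setminus\bigcup\CC_n$;
\item[(b)] each cell has diameter at most $\lambda_n$ and carries a constant relaxed state, not exact, of size at most $R_n$.
\end{enumerate}
We may assume that $W^0$ is not exact, and we start from $W_0=W^0$ and $\CC_0=\{T\}$.

\subsection{One step}
Cover a cell of $\CC_n$ by a square grid of mesh $\eta_n$ aligned with the axis of its state.
In each strip of the grid parallel to the axis, the squares contained in the cell form a rectangle, by convexity.
We call it a \emph{row}.
There are at most $C\lambda_n/\eta_n$ rows, and at most $C\lambda_n/\eta_n$ squares meet the boundary of the cell.

The parts of the cell in the squares that it does not contain become cells of $\CC_{n+1}$, with unchanged state.
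So do the rows of length at most $2\Gamma_n\eta_n$.

In a longer row, we use the field of Lemma \ref{lem-key} with $R=R_n$, dilated by $\eta_n$, on the first half,
and its reversal on the second half. Near the middle of the row both are the same shear flow.
The change is therefore a divergence-free field supported in the closed row.
The polygons of the two caps whose states are not exact become cells of $\CC_{n+1}$.

This defines $W_{n+1}$. All new cells have diameter at most $3\Gamma_n\eta_n=\lambda_{n+1}$, so that (a)--(b) hold for $n+1$.

\subsection{Estimates}
Let $N_n$ be the number of cells in $\CC_n$. Then $N_{n+1}\le CN_n\lambda_n/\eta_n$, so that
\[
N_{n+1}\lambda_{n+1}\le C\Gamma_nN_n\lambda_n.
\]
By Lemma \ref{lem-key}(iv), $\sup A(W_{n+1})\le\Gamma_n\sup A(W_n)$. Since $\Gamma_n\le e^{C(n+1)}$, we obtain
\[
N_n\lambda_n+\|W_n\|_{L^\infty}+\frac{\lambda_n}{\eta_n}\le e^{C(n+1)^2}.
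\]
The increment $f_n=W_{n+1}-W_n$ vanishes a.e. outside the cells of $\CC_n$, whose total area is at most $N_n\lambda_n^2$.
In each row, $f_n$ is constant on at most $C$ convex polygons of diameter at most $\lambda_n$.
Its jump set thus has length at most $CN_n\lambda_n^2/\eta_n$. Therefore
\begin{equation}\label{increments}
\|f_n\|_{L^\infty}+|Df_n|(\R^2)\le e^{C(n+1)^2},\qquad
\Big|\bigcup\CC_n\Big|\le e^{C(n+1)^2-n^3}.
\end{equation}

\subsection{Passage to the limit}
Fix $r\in[1,\infty)$, and let $C$ depend also on $r$.
By \eqref{increments}, the series $W=W^0+\sum_nf_n$ converges in $L^r_{\rm loc}$. Hence $\Div W=0$.
The sets $\bigcup\CC_n$ decrease to a null set, and $W=W_n$ a.e. outside $\bigcup\CC_n$.
Hence $W$ is exact a.e. in $T$.

Since $\|f_n(\cdot+\hh)-f_n\|_{L^1}\le\min\{|\hh|\,|Df_n|(\R^2),\,2\|f_n\|_{L^1}\}$, estimate \eqref{increments} yields
\[
\|f_n(\cdot+\hh)-f_n\|_{L^r}\le e^{C(n+1)^2}\min\{|\hh|,e^{-n^3}\}^{1/r}.
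\]
For $0<|\hh|\le\frac12$, let $n_0$ be the least integer with $e^{-n_0^3}\le|\hh|$.
We use the first bound for $n\le n_0$.
For $n=n_0+k$, we use the second bound and $n^3\ge n_0^3+k^3$. This gives
\[
\|W(\cdot+\hh)-W\|_{L^r}\le|\hh|^{1/r}e^{2C(n_0+1)^2}\Big(n_0+1+\sum_{k\ge1}e^{2Ck^2-k^3/r}\Big).
\]
Since $n_0\le1+|\log|\hh||^{1/3}$, estimate \eqref{classX} follows. Lemma \ref{lem-iter} is proved. \qed

\section{Existence of the Dissipative Solutions}\label{sec-proof}

We now prove Theorem \ref{thm-main}.
Let $W^*=(\uu^*,S^*,\FF^*)$ be constant on each tile of a locally finite tiling of $\R^2$ by bounded convex polygons.
Suppose that its states are exact or relaxed, and that $\Div\uu^*=0$ and $\Div S^*=0$.
Apply Lemma \ref{lem-iter} in each tile whose state is not exact.
Each application adds a divergence-free field supported in that tile.
Since $W^*\in\CX$, we obtain a field $W\in\CX$ that is exact a.e., and $\Div W=\Div W^*$.

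The pressure of an exact state is the smaller eigenvalue of $S$, which is a Lipschitz function of $S$.
Thus $(\uu,p)$ is a weak solution of \eqref{euler} with
\begin{equation}\label{final}
\uu,p\in\CX,\qquad D=-\Div\FF^* .
\end{equation}
It remains to choose $W^*$.

\subsection{Prescribed dissipation}
Choose the axes so that no $\Sigma_j$ is horizontal. Let $\nn_j$ be a unit normal to $\Sigma_j$, and set
\[
B^*=-\sum_{j=1}^k\frac{c_j}{|\nn_j\cdot\ee_1|}\,\mathbf 1_{\Sigma_j+\R_+\ee_1},\qquad
W^*=\langle\ee_1,1,1+P,-P,B^*\rangle .
\]
Then $\uu^*=\ee_1$ and $S^*=\operatorname{diag}(1,-P)$ are constant.
Since $B^*$ is bounded and $q=\sqrt{2(B^*+P)}$, all states are slack when $P$ is large. Finally,
\[
-\Div\FF^*=-\partial_{x_1}B^*=\sum_{j=1}^kc_j\,\CH^1|_{\Sigma_j}.
\]
This proves part (i).

\subsection{A uniform stream that loses energy}
For $x_1<-1$, take the unit jet in the direction $\ee_1$.
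For $x_1>-1$, take $\langle\ee_1,1,1+P,-P,B^*\rangle$, with $B^*=\frac12$ for $x_1<0$ and $B^*=\frac12-\ve$ for $x_1>0$.
For large $P$, both states are slack.
The mass and momentum fluxes are divergence-free, and the energy flux has divergence $-\ve\,\CH^1|_{\{x_1=0\}}$.

Apply Lemma \ref{lem-key} in each half-strip $(0,\infty)\times(j,j+1)$, $j\in\mathbb Z$, and call the result $W^*$.
For large $x_1$ it is an exact shear flow, and its pressure is constant because $\Div S^*=0$.
Treat tiles that differ by a period in the same way. Then \eqref{final} gives part (ii).

\subsection{Compact support}
Take the closed tube of width $1$ whose center line is the square with vertices $(\pm\frac52,\pm\frac52)$.
Fill it with four unit jets and four bends. Fill the octagon inside it as in \S\ref{sec-static},
and set the field equal to zero outside $[-3,3]^2$.
The pressure on the outer walls is $0$, so that this field is divergence-free.

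Now change $B$ from $\frac12$ to $-\frac12$ in the triangle of one bend.
The state there has $q=\sqrt{199}$ and is still slack.
The fluxes $\uu^*$ and $S^*$ are unchanged, while $\Div\FF^*\ne0$ on the two fronts of that bend.
This gives part (iii) and completes the proof of Theorem \ref{thm-main}. \qed

\section{Absence of Dissipation in Unidirectional Flows}\label{sec-uni}

We prove Theorem \ref{thm-uni}. We may take $\ee=\ee_1$ and work in a rectangle $Q$ given by Lemma \ref{lem-lag}.
It suffices to show that $B_{y_1}=0$. Integrals are over $Q$ with respect to $\yy$, unless stated otherwise.

\subsection{Comparison with a shifted flow}
Let $0\le\xi\in C_c^\infty(Q)$.
For small $t>0$, the map $\Phi(\yy)=(y_1-t\xi(\yy),y_2)$ is a diffeomorphism of $Q$ that moves each point upstream along its streamline.
Write $f^t=f\circ\Phi$ and $\delta f=f^t-f$. Since $B_{y_1}\le0$, we have $\delta B\ge0$ a.e.
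The Jacobian of $\Phi$ is $1-t\xi_{y_1}$, so that
\begin{equation}\label{cov}
\int\delta f=t\int f^t\,\xi_{y_1}\qquad\text{for }f\in L^1(Q).
\end{equation}

Let $\mathcal L:=m+u_2w=\tau(|\uu|^2+p)$. Then $\mathcal L+u_2\,\delta w+p\,\delta\tau=\tau^t(\uu\cdot\uu^t+p)$, and hence
\begin{equation}\label{pointwise}
\delta\mathcal L-u_2\,\delta w-p\,\delta\tau=\tau^t\big(\tfrac12|\delta\uu|^2+\delta B\big).
\end{equation}
The function $\delta Y$ is Lipschitz with compact support, and
\[
\nabla\delta Y=(\delta w-t\,w^t\xi_{y_1},\ \delta\tau-t\,w^t\xi_{y_2}).
\]
Using it in the second equation of \eqref{lag-mom} gives
\begin{equation}\label{test2}
\int(u_2\,\delta w+p\,\delta\tau)=t\int w^t(u_2\,\xi_{y_1}+p\,\xi_{y_2}).
\end{equation}
Next, $\zeta=\xi\circ\Phi^{-1}$ satisfies $(1-t\xi_{y_1})(\nabla\zeta)\circ\Phi=\nabla\xi$.
Using $\zeta$ in the first equation of \eqref{lag-mom} and changing variables gives
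\begin{equation}\label{test1}
\int(m^t\xi_{y_1}-p^tw^t\xi_{y_2})=0 .
\end{equation}
We integrate \eqref{pointwise} and apply \eqref{cov} with $f=\mathcal L$, together with \eqref{test2}--\eqref{test1}, to obtain
\begin{equation}\label{identity}
\int\tau^t\big(\tfrac12|\delta\uu|^2+\delta B\big)=t\int w^t(\xi_{y_1}\delta u_2+\xi_{y_2}\delta p).
\end{equation}

\subsection{The Bernoulli law}
The function $w$ is bounded, and $|\delta p|\le\delta B+\frac12(|\uu|+|\uu^t|)|\delta\uu|$.
By \eqref{cov}, $\int\delta B\le Ct$, where $C$ is now any constant independent of $t$.
By Young's inequality, the right-hand side of \eqref{identity} is at most
\[
Ct^2+\frac14\int\tau^t|\delta\uu|^2+Ct^2\int u_1^t(1+|\uu|+|\uu^t|)^2 .
\]
The last integral is bounded, since $|\uu|^3\in L^1(Q)$. Therefore
\begin{equation}\label{quadratic}
\int\tau^t\big(|\delta\uu|^2+\delta B\big)\le Ct^2 .
\end{equation}

Let $I_1\times I_2\Subset Q$ be an open rectangle, and take $\xi=1$ on it.
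Since $|\delta\sqrt{u_1}|^2\le\tau^t|\delta u_1|^2$, estimate \eqref{quadratic} shows that
$\partial_{y_1}\sqrt{u_1}\in L^2(I_1\times I_2)$.
Thus, for a.e. $y_2\in I_2$, the function $u_1(\cdot,y_2)$ is bounded on $I_1$,
and $\tau(\cdot,y_2)$ has a positive lower bound there.

Let $I'\Subset I_1$ be an open interval. By \eqref{quadratic} and Fatou's lemma,
\[
\liminf_{t\to0}\ \frac1t\int_{I'}\big(B(y_1-t,y_2)-B(y_1,y_2)\big)\,dy_1=0\qquad\text{for a.e. }y_2\in I_2 .
\]
Since $B(\cdot,y_2)$ is nonincreasing, this lower limit is at least its variation in $I'$.
Hence $B_{y_1}=0$ in $Q$, and $D=0$ by Lemma \ref{lem-lag}. This proves Theorem \ref{thm-uni}. \qed

\end{document}
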